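# Categorical entropy, Hochschild homology and poles of Chern characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the categorical entropy of an endofunctor of a smooth and proper complex dg-category is at least the logarithm of its spectral radius on Hochschild homology. Dimitrov, Haiden, Katzarkov and Kontsevich obtained this inequality under a genericity hypothesis, which we remove. More precisely, over any field of characteristic zero, the eigenvalues are algebraic integers, and their conjugates are bounded linearly by the size of the functor. In particular, the nonzero eigenvalues of a functor of entropy zero are roots of unity. The proof assembles the iterates of the functor into one perfect complex over a ring of sequences of matrices. Exponential growth then becomes the order of a pole of a Chern character, and we show that such poles are at most simple.

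## Introduction

This paper compares two measures of the growth of an endofunctor $F$ of a saturated (that is, smooth and proper) dg-category $\mathcal A$. The first is the categorical entropy of [DHKK]. Fix a generator $G$ of $\mathcal A$ and put $|F|=\sum_i\dim \operatorname{Ext}^i(G,FG)$. By [DHKK, §2], the entropy is
$$h(F)=\lim_{n\to\infty}\tfrac1n\log|F^n|.$$
The second, over $\mathbb C$, is the spectral radius $\rho(F)$ of $F$ on the finite-dimensional space $HH_*(\mathcal A)$. Yomdin's theorem on smooth maps [Yo] suggests the inequality
$$\log\rho(F)\le h(F).\tag{$*$}$$

In [DHKK, §2], $(*)$ is deduced from the Lefschetz formula, under the hypothesis that the eigenvalues of largest modulus on the even and odd parts of $HH_*$ do not cancel. This hypothesis fails, for instance, whenever one tensors with the identity functor of an elliptic curve. Kikuta, Shiraishi and Takahashi [KST] proved the analogue of $(*)$ for the numerical Grothendieck group; see [KO] for related invariants. Both arguments bound Euler characteristics, so they give no control on numerically trivial classes. A general saturated category has no Kähler metric with which to measure such classes, and the integral lattice in its periodic cyclic homology is conjectural [Bl]. To our knowledge, $(*)$ has remained open in general. We prove it with no hypothesis on $\mathcal A$ or $F$.

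**The argument in outline —** The operator $HH_*(F)^n$ is the Chern character of the bimodule $F^n$. We write $F^n$ as a retract of an explicit complex. Its size is $O(w^n)$, where $w$ is at most a constant times $|F|$. The matrices that describe it have norms growing exponentially, at a rate which we do not control.

Let $O$ be the ring of bounded sequences of matrices of these sizes. Let $t$ be the central sequence $(\varpi^n)_n$, where $0<|\varpi|<1$. The iterates of $F$ define a single $K$-theory class with coefficients in $O[t^{-1}]$. We show that its Chern character has at most a simple pole at $t=0$. This gives $\|HH_*(F)^n\|=O(|\varpi|^{-n}w^n)$. The uncontrolled rate has disappeared, and we let $|\varpi|$ tend to $1$. The same reasoning with $p$-adic norms gives integrality.

**The main theorem —** The statement we obtain is uniform in $F$.

**Theorem 0.1.** *Let $\mathcal A$ be a saturated dg-category over a field $k$ of characteristic zero, with a fixed generator. There is a constant $c$ such that, for every endofunctor $F$ of $\mathcal A$ and every eigenvalue $\lambda\in\bar k$ of $HH_*(F)$:*

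1. *$\lambda$ is an algebraic integer;*
2. *every Galois conjugate of $\lambda$ in $\mathbb C$ has modulus at most $c\,|F|$.*

**Consequences —** Apply the theorem to $F^n$ and take $n$-th roots. This gives the first assertion below, and Kronecker's theorem then gives the second.

**Corollary 0.2.** *Every Galois conjugate of an eigenvalue of $HH_*(F)$ has modulus at most $e^{h(F)}$. In particular $(*)$ holds over $\mathbb C$. If $h(F)=0$, every nonzero eigenvalue is a root of unity.*

The inequality $(*)$ can be strict [Fa]. Both smoothness and properness are needed: the automorphism $x\mapsto\lambda x$ of $k[x]/x^2$, or of $k[x]$, fixes the generator and has the eigenvalue $\lambda$ on $HH_0$.

**Contents —** Section 1 shows that the identity of a saturated category is a retract of a functor which factors through a finite-dimensional directed algebra. Section 2 extends Goodwillie's theorem to saturated coefficients, in order to represent Hochschild classes by infinitesimal $K$-theory classes. Section 3 uses these classes to bound poles. Section 4 constructs the perfect complex of iterates, and Section 5 proves Theorem 0.1.

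**Questions left open —** We use both the $\mathbb Z$-grading and characteristic zero, and prove nothing without them. We do not bound the sizes of Jordan blocks. Nor do we prove that the Chern character of an arbitrary object is bounded linearly by the size of that object.

**Notation —** Gradings are homological. A dg-category means a small, idempotent complete, stable $k$-linear $\infty$-category, and functors are exact and $k$-linear. Undecorated tensor products are over $k$. For a dg-algebra $R$, we write $\operatorname{Perf}(R)$ for its perfect right modules and $\mathcal B\otimes R$ for $\mathcal B\otimes\operatorname{Perf}(R)$. For a complex $M$, $|M|$ is the total dimension of its homology. $K$-theory is nonconnective. Localizing invariants are not required to commute with filtered colimits. Connes' operator is denoted by $d$.

## 1. Saturated dg-categories

This section fixes our conventions on Chern characters and provides finite-dimensional models for functors. The field $k$ is arbitrary. The material of §1.1 is standard.

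### 1.1. Duality and the Chern character

A saturated dg-category $\mathcal B$ is dualizable, with dual $\mathcal B^{op}$ and evaluation given by $\operatorname{Hom}$. Thus $\operatorname{Fun}(\mathcal B,\mathcal X)\simeq\mathcal B^{op}\otimes\mathcal X$. Hochschild homology is a symmetric monoidal functor to complexes with circle action, as a case of the multiplicativity of cyclic traces [TVe, §2.5]. Hence $HH_*(\mathcal B)$ is finite-dimensional and dual to $HH_*(\mathcal B^{op})$.

The Chern character $\operatorname{ch}:K\to HH$ is a multiplicative transformation of localizing invariants, and it factors through $HC^-$ [BGT, HSS]. Under the identification $HH_0(\mathcal B^{op}\otimes\mathcal B)=\prod_i\operatorname{End}(HH_i(\mathcal B))$, one has
$$\operatorname{ch}(F)=HH_*(F)\tag{1}$$
for every endofunctor $F$ of $\mathcal B$ [Sh].

Let $\ell$ be a linear form on $HH_0(\mathcal B)$, extended by zero in the other degrees. We put
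$$\operatorname{ch}_\ell=(\ell\otimes1)\circ\operatorname{ch}:K_i(\mathcal B\otimes\mathcal X)\longrightarrow HH_i(\mathcal X).$$

### 1.2. Directed algebras

**Definition 1.1.** A dg-algebra $D$ is *directed* if it is finite-dimensional as a graded vector space and has closed orthogonal idempotents $p_1,\dots,p_r$, of sum $1$, with $p_iDp_i=k$ and $p_iDp_j=0$ for $i>j$. A left dg-module is *cellular* if it has a finite filtration by dg-submodules whose quotients are shifts of the $Dp_i$. Cellular bimodules are defined in the same way from the $Dp_i\otimes p_jD$.

Such a $D$ is smooth and proper. We write $\mathcal D$ for its category of perfect left modules. Cellular modules and bimodules are finite-dimensional and cofibrant. The tensor product over $D$ of a cellular bimodule with a cellular module or bimodule is cellular.

Every proper dg-category with a full exceptional collection is of the form $\mathcal D$ (cf. [Bo]). To see this, apply the bar and cobar constructions over $k^r$ to a minimal $A_\infty$-model of the collection. The result is finite-dimensional, since words of length at least $r$ vanish.

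**Proposition 1.2.** *Let $\mathcal B$ be saturated. There are a directed algebra $D$ and functors $\alpha:\mathcal B\to\mathcal D$ and $\beta:\mathcal D\to\mathcal B$ such that $\mathrm{id}_{\mathcal B}$ is a retract of $\beta\alpha$.*

**Proof —** The functors $\operatorname{Hom}(Y,-)\otimes X$ generate $\operatorname{Fun}(\mathcal B,\mathcal B)$. So the identity is a retract of a functor obtained from $0$ by finitely many steps
$$P'\longmapsto P=\operatorname{Cone}\big(\operatorname{Hom}(Y,-)\otimes X\to P'\big).$$
We show by induction that such a functor factors through a proper category with a full exceptional collection.

Suppose $P'=\beta'\alpha'$ factors in this way through $\mathcal D'$, and put $Z=\alpha'Y$. By Yoneda's lemma, the attaching map comes from a morphism $X\to\beta'Z$. Let $\mathcal D$ be the category of triples $(V,Q,\psi)$ with $V\in\operatorname{Perf}(k)$, $Q\in\mathcal D'$ and $\psi:V\otimes Z\to Q$. It is proper, and it has a semiorthogonal decomposition into $\mathcal D'$ and $\operatorname{Perf}(k)$. Define
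$$\alpha(E)=(\operatorname{Hom}(Y,E),\ \alpha'E,\ \mathrm{ev}),$$
$$\beta(V,Q,\psi)=\operatorname{Cone}\big(V\otimes X\to V\otimes\beta'Z\to\beta'Q\big).$$
Then $\beta\alpha\simeq P$. $\square$

**Lemma 1.3.** *Let $R$ be a smooth and proper dg-algebra, $D$ a directed algebra, and $\Psi:\operatorname{Perf}(R)\to\operatorname{Fun}(\mathcal D,\mathcal D)$ a functor. There is a constant $c$ such that each $\Psi(M)$ is represented by a cellular bimodule of dimension at most $c\,|M|$.*

**Proof —** In a suitable order, the $Dp_i\otimes p_jD$ form a full exceptional collection of bimodules. So $\Psi(M)$ is an iterated cone of the objects $V_{ij}(M)\otimes Dp_i\otimes p_jD$, for certain functors $V_{ij}:\operatorname{Perf}(R)\to\operatorname{Perf}(k)$. Each $V_{ij}$ is the tensor product with a perfect left $R$-module, so $|V_{ij}(M)|\le c_{ij}|M|$ for some constant $c_{ij}$. Replace $V_{ij}(M)$ by its homology and represent the attaching maps by chain maps. $\square$

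## 2. Nilpotent extensions with saturated coefficients

*In Sections 2, 3 and 4 we take $k=\overline{\mathbb Q}$.* Hochschild homology over $k$ and over $\mathbb Q$ then agree. Let $K^{\mathrm{inf}}$ be the fibre of $K_{\mathbb Q}\to HC^-$. For a connective dg-algebra $C$, Goodwillie's theorems [Go1, Go2] give
$$K^{\mathrm{inf}}(C)\simeq K^{\mathrm{inf}}(H_0C),\qquad HP(C)\simeq HP(H_0C).\tag{2}$$
A saturated category need not have a connective model, so these results do not apply to it directly. We reduce to them by attaching cells. The gluing used for this is a variant of constructions in [Wa, LT2]. The final descending induction follows Land and Tamme's proof of nil-invariance [LT1]. A coconnective counterpart of that shift in connectivity appears in [Ef].

### 2.1. Attaching one cell

**Lemma 2.1.** *Let $R$ be a dg-algebra with homology in degrees $\ge-a$, where $a\ge0$. Let $R'=R\langle x\rangle$ be obtained by freely adjoining an element whose boundary is a cycle $b$ of degree $q>a$. Then $R'$ has homology in degrees $\ge-a$, and $K^{\mathrm{inf}}(R)\to K^{\mathrm{inf}}(R')$ is an equivalence.*

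**Proof —** The filtration of $R'$ by the number of letters $x$ has quotients $R\otimes(R[q+1])^{\otimes i}$. This proves the first assertion.

Let $Q$ be the right module $\operatorname{Cone}(b:R[q]\to R)$. Let $\mathcal K$ be the category of triples $(V,M,\phi)$, where $V$ is a complex, $M$ a right $R$-module and $\phi:V\otimes Q\to M$ an $R$-linear map. It is compactly generated by $(0,R,0)$ and $(k,Q,\mathrm{id})$, which corepresent $M$ and $V$. There is an exact sequence
$$\operatorname{Perf}(R)\to\mathcal K^\omega\xrightarrow{\ V\ }\operatorname{Perf}(k).$$

Let $T$ be the cone of the map $(0,R,0)\to(k,Q,\mathrm{id})$ induced by $R\to Q$. It corepresents the fibre of the resulting map $V\to M$. An object right orthogonal to $T$ is therefore an $R$-module $M$ together with an extension of the action $M\otimes R\to M$ to $M\otimes Q$. Such an extension is a $k$-linear null-homotopy of multiplication by $b$, that is, an $R'$-module structure. With $R^\flat=\operatorname{End}(T)$, we obtain a second exact sequence
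$$\operatorname{Perf}(R^\flat)\to\mathcal K^\omega\to\operatorname{Perf}(R').$$
The composite $\operatorname{Perf}(R)\to\operatorname{Perf}(R')$ is extension of scalars. Comparing the two sequences gives
$$\operatorname{fib}\big(K^{\mathrm{inf}}(R)\to K^{\mathrm{inf}}(R')\big)\simeq\operatorname{fib}\big(K^{\mathrm{inf}}(R^\flat)\to K^{\mathrm{inf}}(k)\big).$$

The components of $T$ are $V=k$ and $M=R[q+1]$. So the fibre of $R^\flat\to k$ is $R[q]$, whose homology lies in degrees $\ge1$. The right-hand side thus vanishes by (2). $\square$

### 2.2. Infinitesimal classes

**Proposition 2.2.** *Let $\mathcal B$ be saturated. The functor $I(C)=K^{\mathrm{inf}}(\mathcal B\otimes C)$ inverts every surjection of ordinary $k$-algebras with square-zero kernel.*

**Proof —** Write $\mathcal B=\operatorname{Perf}(B)$. The diagonal bimodule $B$ is a retract of a finite semi-free bimodule $P$. Choose $a\ge0$ such that the homology of $B$ and the generators of $P$ lie in degrees $\ge-a$.

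*First step.* Let $C$ be connective, and let $C\langle x\rangle$ be obtained by killing a cycle $b$ of degree $q>2a$. We claim that $I(C)\simeq I(C\langle x\rangle)$.

Put $R=B\otimes C$. For a map of $R$-bimodules $M\to R$, let $R\langle M\rangle$ be the algebra obtained by freely adjoining a null-homotopy of that map. It is the tensor algebra of $M[1]$ over $R$, with the twisted differential. Take $M=R\otimes_BR[q]$, mapping to $R$ by insertion of $b$. Then $R\langle M\rangle=B\otimes C\langle x\rangle$.

As a bimodule mapping to $R$, $M$ is a retract of $M'=R\otimes_BP\otimes_BR[q]$. So $R\langle M\rangle$ is a retract of $R\langle M'\rangle$ under $R$. The latter algebra is obtained from $R$ by killing finitely many cycles in succession, each of degree at least $q-a>a$. Lemma 2.1 proves the claim.

*Second step.* For $m\ge0$, consider the assertion

$(H_m)$: the map $I(C)\to I(\tau_{\le m}C)$ is an equivalence for every connective $C$.

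We prove $(H_{2a})$. The map $C\to\tau_{\le2a}C$ is equivalent to a transfinite composite of maps as in the first step, none of which changes $H_0$. It is therefore enough to show that the relative term of $I$ commutes with filtered colimits of connective algebras $C'$ under $C$ with $H_0C'=H_0C$.

This holds for $K_{\mathbb Q}$. As for $HC^-$, the Postnikov filtration of $HH(\mathcal B)$ is finite, and its layers are finite-dimensional with trivial circle action. By (2) and the Künneth formula, the relative $HP$ of $\mathcal B\otimes C\to\mathcal B\otimes C'$ vanishes. The relative $HC^-$ is then a shift of the relative $HC$, which commutes with filtered colimits.

*Third step.* Assume $(H_m)$. Let $C\to C'$ be a square-zero extension of connective algebras with fibre $J[m]$, where $J$ is discrete. It can be written as a pullback $C=C'\times_{C'\oplus J[m+1]}C'$ [Lu, §7.4.1].

The main theorem of [LT1], in its $k$-linear form, supplies an algebra $C^\odot$ mapping to $C'\oplus J[m+1]$. Its underlying complex is $C'\otimes_CC'$, and every localizing invariant sends the square
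$$\begin{array}{ccc}C&\to&C'\\ \downarrow&&\downarrow\\ C'&\to&C^\odot\end{array}$$
to a cartesian square. The cofibre of $C'\to C^\odot$ is $(m+1)$-connective. Hence the retraction $C^\odot\to C'\oplus J[m+1]\to C'$ is an equivalence on $\tau_{\le m}$. By $(H_m)$ we have $I(C')\simeq I(C^\odot)$, and therefore $I(C)\simeq I(C')$.

For $m\ge1$, this applies to the square-zero extensions $\tau_{\le m}C\to\tau_{\le m-1}C$ and gives $(H_{m-1})$. By descending induction, $(H_0)$ holds. The case $m=0$ of the same argument is then the proposition. $\square$

**Corollary 2.3.** *Let $\mathcal B$ be saturated, $\gamma\in HH_0(\mathcal B)$ and $m\ge1$. There is a class $x\in K_1(\mathcal B\otimes k[s]/s^m)_{\mathbb Q}$ such that*
$$\operatorname{ch}(x)=\gamma\otimes ds+d\gamma\otimes s.$$

**Proof —** By the proposition, $K_{\mathbb Q}$ and $HC^-$ have the same relative term for $\mathcal B\otimes k[s]/s^m\to\mathcal B$. The displayed class is $d(\gamma\otimes s)$, and Connes' operator factors through $HC^-$. $\square$

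## 3. Poles of Chern characters

We now pair the classes of Corollary 2.3 with torsion complexes. The mechanism is related to the action of Witt vectors on Nil groups [We]. We use the following case of a theorem of Burklund and Levy [BL, Thm. 1.6]: if $\mathcal T$ has a bounded $t$-structure, then
$$K_0(\mathcal T)\xrightarrow{\ \sim\ }K_0(\mathcal T\otimes k[z]).\tag{3}$$

Recall that a ring is right semihereditary if its finitely generated right ideals are projective. The standard $t$-structure then restricts to a bounded $t$-structure on perfect complexes.

**Theorem 3.1.** *Let $O$ be a right semihereditary $k$-algebra and $t\in O$ a central element. Let $\mathcal B$ be saturated and $\ell$ a linear form on $HH_0(\mathcal B)$. For every $\xi\in K_0(\mathcal B\otimes O[t^{-1}])$, the class $t\cdot\operatorname{ch}_\ell(\xi)$ lies in the image of $HH_0(O)\to HH_0(O[t^{-1}])$.*

**Proof —** Let $\mathcal T$ be the kernel of $\operatorname{Perf}(O)\to\operatorname{Perf}(O[t^{-1}])$. It is stable under truncation, so (3) applies to it. The localization sequence in Hochschild homology is $k[t]$-linear. Put $\eta=\partial\xi\in K_{-1}(\mathcal B\otimes\mathcal T)$. We must show that
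$$t\cdot\operatorname{ch}_\ell(\eta)=0\quad\text{in }HH_{-1}(\mathcal T).$$

The category of perfect $k[t]$-modules supported at $0$ is the filtered colimit of the bounded derived categories $D^b(k[t]/t^m)$ of finitely generated modules. Hence $\mathcal T$ is the filtered colimit of the categories
$$\mathcal T_m=\operatorname{Perf}(O)\otimes_{k[t]}D^b(k[t]/t^m).$$
So $\eta$ lifts to a class $\eta_m\in K_{-1}(\mathcal B\otimes\mathcal T_m)$ for some $m$.

The category $\mathcal T_m$ is $k[t]/t^m$-linear. This action, the evaluation of $\mathcal B$ and the functor $\mathcal T_m\to\mathcal T$ together define
$$\mu:\big(\mathcal B^{op}\otimes k[t]/t^m\otimes k[z]\big)\otimes\big(\mathcal B\otimes\mathcal T_m\big)\longrightarrow\mathcal T\otimes k[z].$$

Let $\gamma\in HH_0(\mathcal B^{op})$ be the class corresponding to $\ell$. Take $x$ as in Corollary 2.3 for $\mathcal B^{op}$ and $\gamma$, and let $y$ be its image under $s\mapsto tz$. Then
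$$\operatorname{ch}(y)=\gamma\otimes(t\,dz+z\,dt)+d\gamma\otimes tz.$$
Consider $\zeta=\mu_*(y\boxtimes\eta_m)\in K_0(\mathcal T\otimes k[z])_{\mathbb Q}$. Its Chern character lies in
$$HH_0(\mathcal T)[z]\ \oplus\ HH_{-1}(\mathcal T)[z]\,dz.$$
By multiplicativity, the second component is $\pm\,t\cdot\operatorname{ch}_\ell(\eta)\,dz$. By (3), $\zeta$ comes from $K_0(\mathcal T)_{\mathbb Q}$, so this component is zero. $\square$

## 4. The iterates of a functor

In this section we turn the growth of a sequence of Chern characters into the order of a pole. The archimedean and $p$-adic cases are treated together. In the archimedean case the ring $O$ below is a von Neumann algebra, and such algebras are well known to be semihereditary [Lü, Ch. 6].

### 4.1. Rings of sequences of matrices

Let $L$ be either $\mathbb C$, with an embedding of $k$, or $k$ itself, with a $p$-adic absolute value. A *normed space* is a finite-dimensional $L$-vector space with a Hermitian norm in the first case, and with the maximum norm in some basis in the second. Tensor products and quotients of normed spaces are normed spaces. Every subspace is the image of a projection of norm at most $1$. An endomorphism $f$ of a normed space $V$ satisfies
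$$|\operatorname{Tr}f|\le\|f\|\dim V\ \ \text{(archimedean case)},\qquad|\operatorname{Tr}f|\le\|f\|\ \ \text{($p$-adic case)}.\tag{4}$$

Call a sequence of linear maps $(f_n)_{n\ge2}$ *moderate* if $\|f_n\|\le C^n$ for some $C$. Fix integers $m_n\ge1$, and let
$$O\subset U\subset\prod_{n\ge2}M_{m_n}(L)$$
be the $k$-algebras of bounded and of moderate sequences. For any $\varpi\in L$ with $0<|\varpi|<1$, the element $t=(\varpi^n)_n$ is central in $O$, and $U=O[t^{-1}]$. Projection to the $n$-th factor, followed by Morita equivalence, gives a functor $\mathrm{ev}_n:\operatorname{Perf}(U)\to\operatorname{Perf}(L)$.

**Lemma 4.1.** *The rings $O$ and $U$ are right semihereditary.*

**Proof —** A map of right modules $f:O^r\to O$ is given by a sequence of maps $f_n:L^{rm_n}\to L^{m_n}$. Choose projections of norm at most $1$ onto the kernels of the $f_n$. They form an idempotent of $O^r$ with image $\ker f$. So the image of $f$ is projective. The same proof applies to $U$. $\square$

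Let $(V_n)$ be normed spaces with $\dim V_n\le m_n$. The moderate sequences of maps $L^{m_n}\to V_n$ form a right $U$-module $\langle V_n\rangle$. It is a direct summand of $U$, it is functorial for moderate sequences of maps, and $\mathrm{ev}_n$ sends it to $V_n$.

The degrees occurring in our complexes will not be bounded uniformly in $n$, so we fold the grading. Let $v$ be a variable of degree $2$. Suppose the $V_n$ are complexes, with moderate differentials and orthogonal homogeneous components. Place $\langle V_n^{\mathrm{even}}\rangle$ in each even degree and $\langle V_n^{\mathrm{odd}}\rangle$ in each odd degree. This defines a dg-module $\langle V_n\rangle^{\mathrm{per}}$ over $U[v^{\pm1}]$, which $\mathrm{ev}_n$ sends to $V_n[v^{\pm1}]$.

This dg-module is perfect. Indeed, by Lemma 4.1 the images of its differentials are finitely generated and projective. It is therefore a direct sum of two modules induced from two-term complexes of finitely generated projective $U$-modules.

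The next lemma lets us remove $v$ afterwards.

**Lemma 4.2.** *The map $K_0(\mathcal X)\to K_0(\mathcal X\otimes k[v^{\pm1}])$ has a retraction $r$ which is natural in $\mathcal X$.*

**Proof —** The kernel $\mathcal N$ of $\operatorname{Perf}(k[v])\to\operatorname{Perf}(k[v^{\pm1}])$ is generated by $k=\operatorname{Cone}(v)$. So there is a forgetful functor $\pi:\mathcal N\to\operatorname{Perf}(k)$. Since $v$ has even degree, $[k]$ vanishes in $K_0(k[v])$. Hence $[k]=\partial\theta$ for some $\theta\in K_1(k[v^{\pm1}])$. Put $r(y)=\pi_*\partial(y\cdot\theta)$. If $y$ is the image of $x\in K_0(\mathcal X)$, then $r(y)=\pi_*(x\boxtimes[k])=x$. $\square$

### 4.2. The perfect complex of iterates

Let $\mathcal B$ be saturated, $\Phi$ an endofunctor and $E$ an object, both nonzero. Fix $(D,\alpha,\beta)$ as in Proposition 1.2. Let $W$ be a cellular bimodule representing $\alpha\Phi\beta$, and $Z$ a cellular module representing $\alpha E$. Put
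$$w=\dim W,\qquad m_n=w^n\dim Z.$$

**Proposition 4.3.** *There is a class $\xi\in K_0(\mathcal B\otimes U)$ such that $\mathrm{ev}_n(\xi)=[\Phi^nE\otimes L]$ for all $n\ge2$.*

**Proof —** Juxtaposition denotes composition of functors, or tensor product over $D$.

*First step: local idempotents.* Put $P=\beta\alpha$, and let $e$ be an idempotent of $P$ in the homotopy category, with image the identity functor. The object
$$\beta W^nZ\simeq(P\Phi)^nPE$$
carries $n+1$ commuting idempotents, one for each occurrence of $P$. The image of their product is $\Phi^nE$. They are induced by three endomorphisms:

- $\varepsilon_0=e\,\Phi\beta$, of $\beta W$;
- $\varepsilon=\alpha\Phi\,e\,\Phi\beta$, of $WW$;
- $\varepsilon'=\alpha\Phi\,e\,E$, of $WZ$.

Each of these is idempotent up to homotopy. On each of $\beta WW$, $WWW$ and $WWZ$, the two induced operators commute up to homotopy, by the interchange law.

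Cellular modules are cofibrant. We may therefore represent $\varepsilon$ and $\varepsilon'$ by chain maps of bimodules and of modules, respectively. We also choose four homotopies of the same kind: two for idempotence, and two for commutation on $WWW$ and $WWZ$.

*Second step: norms.* Choose homogeneous bases of $W$ and $Z$. Give $Y_n=L\otimes W^nZ$ the quotient norm from $L\otimes W^{\otimes n}\otimes Z$, where the latter tensor products are over $k$. Then $\dim Y_n\le m_n$.

Call an operator on $Y_n$ *local* if it is obtained from one of the six maps just chosen by tensoring with identities. Lift each of the six maps to a homogeneous linear endomorphism of the corresponding tensor product over $k$. The lift, tensored with identities, covers the local operator. So all local operators have norm at most a constant $C\ge1$ independent of $n$. In the same way, each element of $D$ acts with bounded norm, and the differential of $Y_n$ has norm $O(n)$.

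For $1\le i\le n$, let $u_i$ be the operator $\varepsilon$, or $\varepsilon'$ if $i=n$, acting on the factors $i$ and $i+1$ of $Y_n$. If $|i-j|\ge2$, then $u_i$ and $u_j$ commute strictly. Put $f_n=u_1\cdots u_n$, so that $\|f_n\|\le C^n$.

In the word $f_n^2$, move the second $u_1$ to the left and merge it with the first. This uses at most one commutation homotopy and one idempotence homotopy. Repeat with $u_2,\dots,u_n$. We find that $f_n^2-f_n$ is the boundary of a $D$-linear map $h_n$ which is a sum of at most $2n$ products of at most $2n$ local operators. Thus $\|h_n\|\le2nC^{2n}$.

It follows that $Y=\langle Y_n\rangle^{\mathrm{per}}$ is a $D$–$U[v^{\pm1}]$-bimodule, and that $f=(f_n)$ is an idempotent of $Y$ up to homotopy. Since $Y$ is perfect over $U[v^{\pm1}]$ and $D$ is smooth, $Y$ belongs to $\mathcal D\otimes U[v^{\pm1}]$.

*Third step: the remaining idempotent.* Put $Y'=\langle Y_{n-1}\rangle^{\mathrm{per}}$, $Y''=\langle Y_{n-2}\rangle^{\mathrm{per}}$ and $f'=(f_{n-1})$. We claim that $Y=WY'=WWY''$.

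As a graded right $D$-module, $W$ is projective. So $W\otimes D\to W$ has a graded $D$-linear section $\sigma$. For every left module $Q$, this identifies $W\otimes_DQ$ with the image of the idempotent $a\otimes q\mapsto\sigma(a)q$ of $W\otimes Q$. For $Q=Y_{n-1}$ or $Y_{n-2}$, these idempotents are bounded uniformly in $n$. Hence so are the identifications and their inverses, which proves the claim. By construction,
$$f=(\varepsilon Y'')\circ(Wf').$$Now consider the object $\beta Y$ of $\mathcal B\otimes U[v^{\pm1}]$, with its idempotent $e_0=\varepsilon_0Y'$. In the homotopy category, $e_0$ commutes with $\beta\varepsilon Y''$ by the first step, and with $\beta Wf'$ by naturality. So $e_0\circ\beta f$ is an idempotent. Let $X$ be its image. The functor $\mathrm{ev}_n$ sends $e_0\circ\beta f$ to the product of the $n+1$ idempotents of the first step. Hence
$$\mathrm{ev}_n(X)\simeq\Phi^nE\otimes L[v^{\pm1}].$$
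Take $\xi=r[X]$, with $r$ as in Lemma 4.2. $\square$

### 4.3. Growth of Chern characters

**Corollary 4.4.** *For every linear form $\ell$ on $HH_0(\mathcal B)$,*
$$\limsup_n\big|\ell(\operatorname{ch}\Phi^nE)\big|^{1/n}\le\begin{cases}w&\text{in the archimedean case,}\\1&\text{in the $p$-adic case.}\end{cases}$$

**Proof —** Fix $\varpi$ with $0<|\varpi|<1$, and put $t=(\varpi^n)_n$. By Lemma 4.1, Theorem 3.1 applies to the class $\xi$ of Proposition 4.3. So $t\cdot\operatorname{ch}_\ell(\xi)\in U/[U,U]$ is represented by a bounded sequence $(x_n)$. On $HH_0(U)$, the functor $\mathrm{ev}_n$ induces the trace of the $n$-th matrix. Therefore
$$\varpi^n\,\ell(\operatorname{ch}\Phi^nE)=\operatorname{Tr}(x_n).$$
By (4), the upper limit is at most $w/|\varpi|$ in the archimedean case and $1/|\varpi|$ in the $p$-adic case. In both cases $|\varpi|$ can be taken arbitrarily close to $1$. $\square$

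## 5. Proof of the main theorem

We apply Section 4 to the category of endofunctors of $\mathcal A$. This proves the theorem over $\overline{\mathbb Q}$, and the general case follows by specialization.

**Proof of Theorem 0.1 —** We may assume that $k$ is algebraically closed. Write $\mathcal A=\operatorname{Perf}(A)$ with $A=\operatorname{End}(G)$, and put
$$\mathcal B=\operatorname{Fun}(\mathcal A,\mathcal A)=\operatorname{Perf}(A^{op}\otimes A).$$
The bimodule corresponding to $F$ has homology of total dimension $|F|$. Let $\Phi_F=F\circ-$, an endofunctor of $\mathcal B$.

Choose $(D,\alpha,\beta)$ for $\mathcal B$ by Proposition 1.2, and apply Lemma 1.3 to $F\mapsto\alpha\Phi_F\beta$. We obtain a constant $c$, independent of $F$, and a cellular bimodule $W$ representing $\alpha\Phi_F\beta$ with $\dim W\le c\,|F|$.

It remains to prove the following for any such data $(A,F,D,\alpha,\beta,W)$: *a nonzero eigenvalue $\lambda$ of $HH_*(F)$ is an algebraic integer, and its conjugates have modulus at most $\dim W$.*

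*The case $k=\overline{\mathbb Q}$.* Take $E=\mathrm{id}_{\mathcal A}$, so that $\Phi_F^nE=F^n$. By (1), evaluating on an eigenvector and then taking a suitable coordinate gives a linear form $\ell$ on $HH_0(\mathcal B)$ with
$$\ell(\operatorname{ch}F^n)=\lambda^n\quad\text{for all }n.$$
By Corollary 4.4, $|\lambda|\le1$ for every $p$-adic absolute value, and $|\lambda|\le\dim W$ for every complex embedding. This is the assertion.

*The general case.* By Toën's theorem [To], $A$ is obtained by base change from a smooth and proper dg-algebra over a finitely generated $\overline{\mathbb Q}$-subalgebra $\Lambda\subset k$. The algebra $D$ and the bimodule $W$ involve finitely many structure constants. The formation of perfect modules commutes with filtered colimits of algebras [TVa]. After enlarging $\Lambda$, we may therefore assume that it contains $\lambda$, and that the following are defined over it:

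- $D$, $W$, and the perfect bimodules representing $F$, $\alpha$ and $\beta$;
- the maps exhibiting the identity as a retract of $\beta\alpha$;
- the equivalence $W\simeq\alpha\Phi_F\beta$.

After inverting one more element, the Hochschild homology relative to $\Lambda$ is free of finite rank and commutes with base change.

Each homomorphism of $\overline{\mathbb Q}$-algebras $x:\Lambda\to\overline{\mathbb Q}$ now yields data of the same kind, with the same $\dim W$, for which $x(\lambda)$ is an eigenvalue. By the first case, $x(\lambda)$ is an algebraic integer whose conjugates have modulus at most $\dim W$.

If $\lambda$ were transcendental, Chevalley's theorem would show that $x(\lambda)$ takes all but finitely many values in $\overline{\mathbb Q}$. Some of these values are not algebraic integers, which is a contradiction. Hence $\lambda\in\overline{\mathbb Q}$, so $\lambda=x(\lambda)$, and the theorem follows. $\square$
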